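\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{tm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{rk}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Le}{{\rm Le}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\bA}{\mathbf A}
\newcommand{\bS}{\mathbf S}

\title{Nonexistence of fully burning fronts of thermo-diffusive combustion models in shear and periodic flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study flame fronts of the thermo-diffusive system
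\[
\begin{cases}
T_t+V\cdot\nabla T=\Delta T+f(T)Y,\\
Y_t+V\cdot\nabla Y=\Le^{-1}\Delta Y-f(T)Y,
\end{cases}
\]
where $V$ is an incompressible flow, $\Le>0$ is the Lewis number, and $f$ is a reaction rate of ignition type. When $\Le=1$, every shear or periodic flow carries a front connecting the fresh state $(0,1)$ and the fully burnt state $(1,0)$. When $V=0$, such a front exists for every $\Le$. We show that these two classical theorems have no common extension. For every $\Le<1$, we construct a shear flow in a three-dimensional cylinder and a smooth, bounded, nondecreasing $f$ for which no traveling front connects the two states. For every $\Le\ne1$, we construct a periodic flow in a strip, and in the plane, and such an $f$ for which no pulsating front connects them. The proofs reduce the system to a forced wave problem for a small side channel, whose shifting environment is the flame in a main channel.
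\end{abstract}

\section{Introduction}

The subject of this paper is the existence of fronts for the thermo-diffusive model of premixed combustion,
\begin{equation}\label{main}
\begin{cases}
T_t+V\cdot\nabla T=\Delta T+f(T)Y, & (x,y)\in\Omega=\R\times\omega,\\
Y_t+V\cdot\nabla Y=d\Delta Y-f(T)Y, & (x,y)\in\Omega.
\end{cases}
\end{equation}
Here $T$ is the temperature, $Y$ is the concentration of the fuel, and $d=1/\Le>0$, where the Lewis number $\Le$ compares the diffusivity of heat with that of the fuel. The cross-section $\omega$ is either a smooth bounded domain, with Neumann conditions for $T$ and $Y$, or a circle. The prescribed flow $V(x,y)$ is smooth, divergence free and tangent to $\partial\Omega$, and has zero flux through the cross-sections. The reaction rate $f$ vanishes up to an ignition temperature $\theta\in(0,1)$ and is positive above it. Two classes of flows will be treated.

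\medskip
\noindent{\bf Case 1.} {\it Shear flows: $V=\alpha(y)e_x$.}

\medskip
\noindent{\bf Case 2.} {\it Periodic flows: $V(x+\ell,y)=V(x,y)$ for some $\ell>0$.}

\medskip
By a {\it front} with speed $c\in\R$ we mean a classical solution of \eqref{main}, defined for all $t\in\R$, such that
\begin{equation}\label{limits}
(T,Y)\to(0,1)\ \text{ as }x-ct\to+\infty,\qquad (T,Y)\to(1,0)\ \text{ as }x-ct\to-\infty,
\end{equation}
uniformly. Thus a front burns all the fuel. It is a {\it traveling front} if it depends only on $(x-ct,y)$. It is a {\it pulsating front} if
\begin{equation}\label{puls}
(T,Y)(t+\ell/c,x+\ell,y)=(T,Y)(t,x,y),
\end{equation}
which for $c=0$ is understood as independence of $t$. In {\bf Case 1}, a traveling front satisfies \eqref{puls} for every $\ell>0$. The basic question is whether traveling fronts always exist in {\bf Case 1}, and pulsating fronts in {\bf Case 2}.

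The answer is positive when $\Le=1$. Then $Y=1-T$ along a front, and \eqref{main} reduces to the scalar equation
\begin{equation}\label{scalar}
T_t+V\cdot\nabla T=\Delta T+f(T)(1-T).
\end{equation}
In {\bf Case 1}, Berestycki, Larrouturou and Lions \cite{BLL} constructed traveling fronts of \eqref{scalar} for every shear flow and every cross-section; see also Berestycki and Nirenberg \cite{BN}. In {\bf Case 2}, pulsating fronts were constructed by Xin \cite{Xin1,Xin2} in the whole space and by Berestycki and Hamel \cite{BH2} in general periodic domains.

The answer is also positive when $V=0$. Berestycki, Nicolaenko and Scheurer \cite{BNS} proved that planar fronts exist for every Lewis number.

Much less is known when $\Le\neq1$ and $V\ne0$, because \eqref{main} then has no comparison principle and does not reduce to ordinary differential equations. For reaction rates of KPP type, whose fronts are governed by the linearization at $(0,1)$, Hamel and Ryzhik \cite{HR} obtained traveling fronts in shear flows for all Lewis numbers. KPP systems with heat loss are studied in \cite{BHKR,Gi}. For ignition rates, multidimensional fronts have been obtained for $\Le$ close to $1$ by Ducrot \cite{Du} and by Ducrot and Marion \cite{DM}. The lack of results for other Lewis numbers is pointed out, for instance, in the introduction of \cite{Gi}. We know of no earlier example in which the ignition problem \eqref{main}, \eqref{limits} has no traveling or pulsating front.

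Our approach has a parallel in another system without comparison principle. Shen and Xue \cite{SX} studied forced waves of a parabolic-elliptic Keller--Segel model in a habitat which shifts at a given speed. They write the chemical as the convolution of the density with an exponential kernel, freeze and bound this nonlocal term, and apply comparison arguments to the scalar equation that remains. Where the habitat is homogeneous, they identify the solution from inequalities between its supremum and its infimum.

Our aim is to give a negative answer to the question above. We build media which consist of a main channel and a much smaller side channel. The flame in the main channel is a shifting environment for the side channel, and the temperature of the side channel plays the role of the chemical. The comparison arguments then serve to exclude forced waves, whereas in \cite{SX} they serve to construct them.

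\subsection{Statement of the main results}

All reaction rates in this paper satisfy the following assumption.

\medskip
\noindent{\bf (H)} {\it $f:\R\to\R$ is Lipschitz continuous, bounded and nondecreasing, and there is $\theta\in(0,1)$ such that $f=0$ on $(-\infty,\theta]$ and $f>0$ on $(\theta,\infty)$.}

\medskip
The first theorem concerns {\bf Case 1} and the second concerns {\bf Case 2}.

\begin{tm}\label{thm1}
Let $0<\Le<1$. There are a smooth, bounded, simply connected domain $\omega\subset\R^2$, a function $\alpha\in C_c^\infty(\omega)$ with mean zero, and $f\in C^\infty(\R)$ satisfying {\bf (H)} such that \eqref{main} with $V=\alpha(y)e_x$ has no traveling front of any speed. With the same $\omega,\alpha,f$, this remains true for all Lewis numbers in a neighborhood of $\Le$.
\end{tm}

\begin{tm}\label{thm2}
Let $\Le>0$, $\Le\neq1$, and let $\omega=(0,1)$ or $\omega=\R/2\mathbb Z$. There are $\ell>0$, a flow $V$ as in {\bf Case 2}, and $f\in C^\infty(\R)$ satisfying {\bf (H)} such that \eqref{main} has no pulsating front of any speed. With the same $V,f$, this remains true for all Lewis numbers in a neighborhood of $\Le$.
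\end{tm}

\begin{rk}
\begin{itemize}
\item[(1)] The choice $\omega=\R/2\mathbb Z$ describes fronts moving in the direction $e_x$ through a doubly periodic flow in $\R^2$. By Theorem \ref{thm2} and \cite{BH2}, $\Le=1$ is the only Lewis number for which pulsating fronts exist for all periodic flows and all smooth ignition rates.

\item[(2)] The data in both theorems depend on $\Le$. So there is no conflict with results such as \cite{Du}, in which the data are fixed and $\Le$ is then taken close to $1$. Theorem \ref{thm1} shows that the required closeness cannot be independent of the data.

\item[(3)] The mechanism is as follows. The side channel cannot burn once the mixture around it is strongly diluted by burnt gas. Hence the main channel must finish the combustion, and this bounds the speed of a front. But a flame which enters fresh gas in the main channel ignites the side channel, and in fresh gas the flame of the side channel is too fast.

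\item[(4)] We use several known ideas. Berestycki and Hamel \cite{BH1} used dumbbell-shaped cross-sections to prove nonexistence of fronts for scalar {\it bistable} equations; by \cite{BLL}, no scalar ignition example exists. Taylor dispersion \cite{Ta} can invert the effective Lewis number, as is known in the combustion literature \cite{DPA,RD}. We implement it by the lamination theory of Murat and Tartar \cite{MT}. One step uses the method of moving planes \cite{GNN}.

\item[(5)] We do not decide {\bf Case 1} for $\Le>1$ or for convex cross-sections. The theorems also do not exclude waves which leave unburnt fuel behind, or whose dependence on time is more complicated than \eqref{puls}.
\end{itemize}
\end{rk}

Section 2 collects a priori estimates and facts on homogenization. Section 3 treats the forced waves of a two-channel system, and Section 4 shows how that system arises from \eqref{main}. Theorems \ref{thm1} and \ref{thm2} are proved in Sections 5 and 6.

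\section{Preliminary lemmas}

This section provides the estimates needed to pass to the limit in sequences of fronts. We write $\av{\cdot}$ for the average over $\omega$ and $\av{\cdot}_A$ for the average over $A\subset\omega$, and we put
\[
R=f(T)Y,\qquad \sigma=1-\theta .
\]
Let $y_1$ be the first component of $y$. By a {\it stream function} we mean a smooth function $\Psi(x,y)$ which is $\ell$-periodic in $x$ and vanishes near $\partial\Omega$. All our flows have the form $V=\Psi_{y_1}e_x-\Psi_xe_{y_1}$. Then
\[
\kappa\Delta u-V\cdot\nabla u=\dv\big((\kappa I+\Psi\bS)\nabla u\big),\qquad \bS=e_x\otimes e_{y_1}-e_{y_1}\otimes e_x .
\]

Consider a pulsating front. Put $\tau=\ell/|c|$ if $c\ne0$ and $\tau=1$ if $c=0$, so that the front is invariant under $(t,x)\mapsto(t+\tau,x+c\tau)$. Define
\[
\cI[W]=\lim_{X\to\infty}\frac1\tau\int_0^\tau\!\!\int_{-X}^X\av{W}\,dx\,dt .
\]
If $W$ is Lipschitz, has the same invariance, and tends to constants $W_\pm$ as $x-ct\to\pm\infty$, then, because $V$ has zero flux,
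\begin{equation}\label{transport}
\cI[W_t+V\cdot\nabla W]=c\,(W_--W_+).
\end{equation}
By parabolic estimates, $\nabla T$ and $\nabla Y$ tend to $0$ as $|x-ct|\to\infty$. So the integrations by parts below produce no further boundary terms.

\begin{lem}\label{energy}
Assume {\bf (H)}. There are $C,\delta>0$, depending only on $\theta$ and $d$, locally uniformly in $d$, such that every pulsating front satisfies $T\ge0$, $0<Y\le1$,
\[
c=\cI[R]>0,\qquad \cI\big[|\nabla T|^2+|\nabla Y|^2\big]\le Cc,
\]
and has a point at which $T\ge1-\sigma/2$ and $Y\ge\delta$.
\end{lem}

\begin{proof}
The pointwise bounds follow from the strong maximum principle. Integration of the equation of $T$ gives $c=\cI[R]$. This is positive since $R>0$ for $x-ct\ll-1$. For $0<\delta\le1$, multiply the equation of $Y$ by $\min\{Y,\delta\}$ and use \eqref{transport} to get
\begin{equation}\label{smallY}
d\,\cI\big[1_{\{Y<\delta\}}|\nabla Y|^2\big]\le\delta c .
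\end{equation}
The function $h=T+Y$ tends to $1$ at both ends and solves
\begin{equation}\label{enth}
h_t+V\cdot\nabla h=\Delta h+(d-1)\Delta Y .
\end{equation}
Multiplication by $h-1$ gives $\cI[|\nabla h|^2]\le(d-1)^2\cI[|\nabla Y|^2]$. With \eqref{smallY} for $\delta=1$, this proves the gradient estimate.

Now let $\delta\le\sigma/4$, and suppose that $Y<\delta$ wherever $T\ge1-\sigma/2$. Put $v=(T+\min\{Y,\delta\}-1+\sigma/4)_+$. On $\{v>0\}$ we have $T>1-\sigma/2$, hence $Y<\delta$ and $v=h-1+\sigma/4$. The limits of $v$ are $\sigma/4$ on the left and $0$ on the right. Multiplying \eqref{enth} by $v$ and using \eqref{smallY}, we find
\[
\frac{c\sigma^2}{32}=-\cI\big[|\nabla v|^2+(d-1)\nabla Y\cdot\nabla v\big]
\le\frac{(d-1)^2}{4}\cI\big[1_{\{Y<\delta\}}|\nabla Y|^2\big]\le\frac{(d-1)^2}{4d}\,\delta c .
\]
This is false when $\delta$ is small.
\end{proof}

\begin{lem}\label{apriori}
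Assume {\bf (H)}. Let $M$ be an upper bound for $|\Psi|$, $f$, the Lipschitz constant of $f$, and $1/f(\theta+\sigma/4)$. There are $\ell_0,\gamma,C>0$, depending only on $\omega,\theta,M$ and $d$, locally uniformly in $d$, such that every pulsating front with $\ell\le\ell_0$ satisfies
\[
\frac1C\le c\le C,\qquad \|(T,Y)\|_{C^\gamma(\R\times\overline\Omega)}\le C,\qquad
\sup_{t_0}\int_{t_0}^{t_0+1}\!\!\int_\Omega|\nabla T|^2+|\nabla Y|^2\le C .
\]
\end{lem}

\begin{proof}
Let $\ell\le1$. First, put $v=(T-\theta)_+$ and $E(t)=\int_\Omega e^{2x}v^2\in(0,\infty)$. Since $R\le Mv$,
\[
\tfrac12E'=\int_\Omega e^{2x}\big(Rv-|\nabla v|^2-2v\,e_x\cdot(I+\Psi\bS)\nabla v\big)\le\big(M+(1+M)^2\big)E .
\]
As $E(\tau)=e^{2c\tau}E(0)$, we obtain $c\le M+(1+M)^2$.

Next, a time interval of length $1$ is covered by whole periods of total length at most $1+\tau$, and $c\tau=\ell$. Thus Lemma \ref{energy} gives
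\begin{equation}\label{unit}
\int_{t_0}^{t_0+1}\!\!\int_\Omega R+|\nabla T|^2+|\nabla Y|^2\le C(c+\ell)\le C .
\end{equation}
Both equations are uniformly parabolic in divergence form, with conormal boundary conditions and with sources bounded by $M$. By \eqref{unit} and the parabolic Poincar\'e inequality, on each space-time cylinder of fixed size $T$ and $Y$ are within a bounded $L^2$ distance of constants. The De Giorgi--Nash estimate up to the boundary \cite[Chapter VI]{Li} then bounds their H\"older seminorms on such cylinders.

It follows that $R$ is bounded below on a neighborhood of fixed size of the point given by Lemma \ref{energy}. By \eqref{unit}, $c+\ell\ge2\ell_0$ for some $\ell_0\in(0,1]$. If $\ell\le\ell_0$, then $c\ge\ell_0$ and $\tau\le1$.

Finally, we bound $T$. Fix $\xi\in\R$, and let $\mu$ be the minimum of $T$ on $\{x-ct=\xi\}$. If $\mu>1$, multiplication of the equation of $T$ by $w=(\mu-T)_+1_{\{x-ct<\xi\}}$ gives
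\[
\frac c2(\mu-1)^2+\cI[|\nabla w|^2]=-\cI[Rw]\le0,
\]
which is impossible. So $\mu\le1$. Since $\tau\le1$, every point is within a bounded distance of a point where $T\le1$. The bound on the H\"older seminorm now bounds $T$.
\end{proof}

We recall the notion of H-convergence. Consider measurable matrix fields, not necessarily symmetric, such that $\bA\zeta\cdot\zeta\ge\lambda|\zeta|^2$ and $\bA^{-1}\zeta\cdot\zeta\ge\lambda|\zeta|^2$ for a fixed $\lambda>0$. We say that $\bA_n$ {\it H-converges} to $\bA$ if the following holds on every bounded open set $O$: whenever $u_n\rightharpoonup u$ in $H^1(O)$ and $\dv(\bA_n\nabla u_n)$ converges strongly in $H^{-1}(O)$, one has $\bA_n\nabla u_n\rightharpoonup\bA\nabla u$ in $L^2(O)$.

\begin{lem}\label{Hconv}
\begin{itemize}
\item[(1)] On the above class, H-convergence is compact and metrizable. It is local, and it is implied by convergence almost everywhere.
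\item[(2)] Suppose that the fields depend only on the $i$-th coordinate. Then H-convergence is equivalent to the weak-$*$ convergence in $L^\infty$ of
\[
\frac1{\bA_{ii}},\qquad\frac{\bA_{ij}}{\bA_{ii}},\qquad\frac{\bA_{ji}}{\bA_{ii}},\qquad \bA_{jk}-\frac{\bA_{ji}\bA_{ik}}{\bA_{ii}}\qquad(j,k\ne i)
\]
to the same expressions for the limit.
\end{itemize}
\end{lem}

\begin{proof}
These results are due to Murat and Tartar; see \cite{MT} and \cite[Chapter 1]{Al}.
\end{proof}

The last estimate of this section does not depend on the cross-section.

\begin{lem}\label{grad}
Let $a(y)$ and $b(y)$ be measurable and lie between positive constants, with $a\ge a_0>0$. Let $u$ be a bounded continuous weak solution of
\[
a u_{xx}+\dv_y(b\nabla_yu)+cu_x=g\quad\text{in }\Omega
\]
with no flux through $\partial\Omega$, where $|g|\le F$. Then $|u_x|\le2\sqrt{F\|u\|_\infty/a_0}$.
\end{lem}

\begin{proof}
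Fix $H>0$ and $F'>F/a_0$. For $0<h<H$, the function $w=\frac12\big(u(x+h,y)-u(x-h,y)\big)$ satisfies $w_{hh}=w_{xx}$. Hence
\[
\mathcal Lw:=\frac a2(w_{xx}+w_{hh})+\dv_y(b\nabla_yw)+cw_x\ge-F .
\]
For small $\nu>0$, the function $\bar w=\|u\|_\infty h/H+F'h(H-h)+\nu\sqrt{1+x^2}$ satisfies $\mathcal L\bar w\le-F$. Also $w<\bar w$ for $h\in\{0,H\}$ and for large $|x|$. Testing with $(w-\bar w)_+$ gives $w\le\bar w$. Letting $\nu\to0$, $h\to0$ and $F'\to F/a_0$, we get $u_x\le\|u\|_\infty/H+FH/a_0$. Now optimize in $H$, and repeat the argument for $-u$.
\end{proof}

\section{Forced waves of a two-channel system}

In this section we analyze the system of ordinary differential equations on which both theorems rest. The numbers $d>0$, $d\ne1$, and $\rho>1$ are fixed. For a parameter $P$, put
\[
D_A=1+d,\qquad D_1=1+P,\qquad D_d=d+P/\rho .
\]
We always take $P>2\rho$ so large that $D_d\le D_1\le2\rho D_d$. Given $1<m<\rho$, $0<\sigma\le1/P$ and $F>0$, let $\theta=1-\sigma$ and
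\begin{equation}\label{fdef}
f(T)=\min\Big\{F,\ g\Big(\frac{T-\theta}{\rho m\sigma}\Big)\Big\},\qquad
g(t)=\begin{cases}0,&t\le0,\\ \rho t/(1-t),&0<t<1,\\ +\infty,&t\ge1.\end{cases}
\end{equation}
This $f$ satisfies {\bf (H)}, and
\begin{equation}\label{fprop}
f(1)\le f_1:=\frac{\rho}{\rho-1},\qquad f(T)=F\ \text{ for }T\ge1+(\rho m-1)\sigma .
\end{equation}

For $c\ge0$, let $\cD=D_A\partial_{xx}+c\partial_x$. The main channel $B$ is described by
\begin{equation}\label{B}
cq'=f(T_B)Y_B,\qquad D_1T_B'+cT_B=c(1-q),\qquad D_dY_B'+cY_B=cq,
\end{equation}
and the side channel $A$ by
\begin{equation}\label{A}
\cD T_A+f(T_A)Y_A=T_A-T_B,\qquad \cD Y_A-f(T_A)Y_A=\rho(Y_A-Y_B).
\end{equation}
The number $q(x)$ represents the fraction of the total reaction that takes place to the left of $x$. Since \eqref{B} does not involve $(T_A,Y_A)$, a solution of \eqref{A} is a forced wave in the shifting environment $(T_B,Y_B)(x-ct)$.

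\begin{defin}\label{twowave}
A {\it two-channel wave} of speed $c>0$ and level $\eta\in(0,1]$ is a bounded solution of \eqref{B}, \eqref{A} on $\R$ such that $T_A,T_B\ge0$, the functions $Y_A,Y_B,q$ take values in $[0,1]$, and
\[
q(0)=\eta,\qquad\max\{T_A(0),T_B(0)\}\ge\theta .
\]
When $\eta=1$, we also require $T_A\le\theta$ on $[0,\infty)$.
\end{defin}

\begin{prop}\label{core}
There are $m,P,\sigma,F$ such that no speed $c>0$ admits both a two-channel wave of level $m\sigma$ and one of level $1$.
\end{prop}

For $k>0$, let $G_k$ be the Green function of $k-\cD$ on $\R$. It is positive, exponential on each half-line, and continuous in $c$, and its integral is $1/k$. The sum of the two equations in \eqref{A}, and the second one alone, give
\begin{equation}\label{kernel}
T_A=G_1*\big[T_B+Y_B+(\rho-1)(Y_B-Y_A)\big]-Y_A,\qquad Y_A\le\rho\,G_\rho*Y_B .
\end{equation}
As in \cite{SX}, we are left with one scalar equation, for $Y_A$, with a nonlocal coefficient. The proof of Proposition \ref{core} takes five lemmas. The first describes the environment.

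\begin{lem}\label{env}
Consider a two-channel wave of level $\eta\ge m\sigma$ for which $q$ is not constant, and let $q_+=q(+\infty)$. Then $Y_B>0$, $Y_B(-\infty)=0$, $Y_B(+\infty)=q_+$, $T_B\le1\le T_B+Y_B$, and
\begin{equation}\label{env1}
0\le Y_B'\le\sqrt{f_1/D_d}\;Y_B,\qquad c\,(q_+-\sigma)\le\sigma\sqrt{2\rho f_1D_1}.
\end{equation}
If $q_+=1$ and $2\rho\le\Lambda<1/\sigma$, then
\begin{equation}\label{env2}
1-T_B\le\frac{D_d}{D_1(1-\Lambda\sigma)}\,Y_B\qquad\text{on }\{Y_B\le\Lambda\sigma\}.
\end{equation}
\end{lem}

\begin{proof}
The bounded solution of $Du'+cu=cq$ is
\[
\cJ_Dq(x)=\frac cD\int_{-\infty}^xe^{-c(x-x')/D}q(x')\,dx'=\int_0^\infty e^{-t}q(x-Dt/c)\,dt .
\]
For nonnegative nondecreasing $q$, these two expressions show that $\cJ_Dq$ is nondecreasing, has the same limits as $q$, and satisfies
\begin{equation}\label{J}
\cJ_{D_1}q\le\cJ_{D_d}q\le q,\qquad \cJ_{D_d}q\le2\rho\,\cJ_{D_1}q .
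\end{equation}
Write $s=1-T_B=\cJ_{D_1}q$ and $Y=Y_B=\cJ_{D_d}q$. Then $0\le s\le Y\le2\rho s$ and
\[
D_1s''+cs'=f(T_B)Y=D_dY''+cY' .
\]
The function $Y$ is a nonnegative nontrivial solution of a linear equation, so $Y>0$. As $q$ is not constant, $T_B>\theta$ somewhere, and $f(T_B)$ is bounded away from $0$ near $-\infty$. Since $f(T_B)Y=cq'$ is integrable, $Y$, $q$ and $s$ vanish at $-\infty$. By \eqref{B}, so do $Y'$ and $s'$.

We have $D_dY''\le f_1Y$ and $D_1s''\le2\rho f_1s$. Multiply by $Y'$ and $s'$ and integrate from $-\infty$ to get $D_d(Y')^2\le f_1Y^2$ and $D_1(s')^2\le2\rho f_1s^2$. There is no reaction to the right of a point where $s=\sigma$. At that point, therefore, $q=q_+$ and $D_1s'=c(q_+-\sigma)$. This proves \eqref{env1}.

The bounded function $p=Y'/Y\ge0$ satisfies $D_d(p'+p^2)+cp=f(T_B)$. So $p'$ is bounded, and $D_dp''+(2D_dp+c)p'\le0$ almost everywhere. If $p'$ were positive at some point, it would grow exponentially as $x\to-\infty$. Hence $p'\le0$, and $q/Y=1+D_dp/c$ is nonincreasing. Let $q_+=1$. At a point where $Y=\Lambda\sigma$ we have $s\ge\sigma$, and thus $q=1$. To the left of this point, $Y\le\Lambda\sigma q$, and consequently
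\[
D_dY'=c(q-Y)\ge(1-\Lambda\sigma)cq\ge(1-\Lambda\sigma)D_1s' .
\]
Integration from $-\infty$ gives \eqref{env2}.
\end{proof}

The second lemma says that the side channel cannot burn alone in a diluted mixture.

\begin{lem}\label{quench}
There is no two-channel wave of level $m\sigma$ with constant $q$.
\end{lem}

\begin{proof}
For such a wave, $Y_B\equiv m\sigma$ and $T_B\equiv1-m\sigma<\theta$. Put $w=Y_A/(m\sigma)$ and $t=1-\inf w$. By \eqref{kernel}, $0\le t\le1$ and
\[
T_A\le1+m\sigma(\rho t-1)=\theta+\rho m\sigma(t-\nu),\qquad\nu=\frac{m-1}{\rho m}>0 .
\]
Thus $f(T_A)\le\hat f:=\min\{F,g(t-\nu)\}$ and $\cD w\le(\hat f+\rho)w-\rho$. By the maximum principle, $1-t\ge\rho/(\hat f+\rho)$. This means that $t<1$ and $g(t)\le\hat f\le g(t-\nu)$, which forces $t=0$. Then $T_A\le1-m\sigma<\theta$, contrary to Definition \ref{twowave}.
\end{proof}

The third lemma prevents a strong flame in the side channel from having a slowly moving edge.

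\begin{lem}\label{gap}
For each $\bar c\ge0$ there are $\delta=\delta(\bar c)\in(0,1/4]$ and $F_*=F_*(\bar c)>\rho/\delta$, depending only on $\bar c,d,\rho$, with the following property. Let $0\le c\le\bar c$, and let $w:\R\to[0,1]$ be continuous. Suppose that, in the sense of distributions, $\cD w\ge-\rho$ on $\R$ and
\[
\cD w\ge F_*w-\rho\quad\text{on the set }\ \{(\rho-1)G_1*(1-w)-w>\delta\}.
\]
Then $w$ does not take the value $\delta$.
\end{lem}

\begin{proof}
The function $D_Aw'+cw+\rho x$ is nondecreasing. Comparing it with its averages over $[x-1,x]$ and $[x,x+1]$, we get $|w'|\le C:=(D_A+\bar c+\rho)/D_A$. If $w(0)\le1/4$, then $w\le1/2$ for $|x|\le1/(4C)$. On that interval $(\rho-1)G_1*(1-w)\ge3\delta$, for some $\delta\in(0,1/4]$ depending only on $\bar c,d,\rho$. This defines $\delta$.

Suppose, after a translation, that $w(0)=\delta$. For $|x|<\delta/(2C)$ we have $\delta/2\le w\le3\delta/2$. So this interval lies in the set above, and on it $\cD w\ge F_*\delta/2-\rho$. Integration gives
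\[
(F_*\delta/2-\rho)\,\delta/C\le2D_AC+\bar c,
\]
which is false for large $F_*$.
\end{proof}

Put $\delta_0=\delta(0)$ and $F_0=F_*(0)$. We now fix $m$ and an auxiliary number $m'$ such that
\begin{equation}\label{mm}
1<m<m'<\rho,\qquad\frac{\rho m-1}{m'}<1-\frac1\rho+\delta_0 .
\end{equation}
This is achieved by taking $m$ close to $1$ and $m'$ close to $\rho$.

\begin{lem}\label{ignite}
There is $P_0$ such that, if $P\ge P_0$, $\sigma\le1/P$ and $F\ge F_0$, there is no two-channel wave of level $1$ with nonconstant $q$.
\end{lem}

\begin{proof}
Otherwise there are such waves for some parameters $P_k\to\infty$, $\sigma_k\le1/P_k$ and $F_k\ge F_0$. We omit the index $k$ on the waves and on $f$. By \eqref{env1}, their speeds tend to $0$, and $0\le Y_B'\le\ep_kY_B$ with $\ep_k\to0$.

{\it Step 1: limits of the forced waves.} Take any points $x_k$ with $\mu_k:=Y_B(x_k)\ge m'\sigma_k$, and put
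\[
w_k=Y_A(x_k+\cdot)/\mu_k,\qquad\beta_k=Y_B(x_k+\cdot)/\mu_k .
\]
Then $e^{-\ep_k|x|}\le\beta_k\le e^{\ep_k|x|}$, and $0\le w_k\le(1+o(1))e^{\ep_k|x|}$ by \eqref{kernel}. Moreover,
\begin{equation}\label{wk}
\cD w_k=\big(f(T_A(x_k+\cdot))+\rho\big)w_k-\rho\beta_k\ge-\rho\beta_k .
\end{equation}
As in Lemma \ref{gap}, the $w_k$ are locally uniformly Lipschitz. Along a subsequence, $w_k\to w$ locally uniformly and $\sigma_k/\mu_k\to\gamma\in[0,1/m']$. The limit satisfies $0\le w\le1$ and $D_Aw''\ge-\rho$.

Put $h_0=0$ if $\gamma=0$, and $h_0=1-1/\rho$ if $\gamma>0$. The functions $(T_B+Y_B-1)(x_k+\cdot)/\mu_k$ are nonnegative, and they are at least $h_0-o(1)$ on compact sets. For $\gamma>0$ this follows from \eqref{env2} with $\Lambda=\max\{2\rho,2/\gamma\}$, because $D_d/D_1\to1/\rho$. By \eqref{kernel} and dominated convergence,
\begin{equation}\label{TAlow}
\frac{T_A(x_k+\cdot)-1}{\mu_k}\ge h_0+(\rho-1)G_1*(1-w)-w-o(1)
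\end{equation}
on compact sets, where $G_1$ corresponds to $c=0$.

By \eqref{mm}, $\gamma(\rho m-1)\le h_0+\delta_0$. Thus \eqref{TAlow} and \eqref{fprop} show that, for large $k$, $f(T_A(x_k+\cdot))=F_k\ge F_0$ on any given compact subset of $\{(\rho-1)G_1*(1-w)-w>\delta_0\}$. Passing to the limit in \eqref{wk}, we see that Lemma \ref{gap} applies with $\bar c=0$. Hence
\begin{equation}\label{notdelta}
w(0)\ne\delta_0 .
\end{equation}

{\it Step 2: the side channel ignites.} Choose $x_k$ with $\mu_k=m'\sigma_k$, so that $\gamma=1/m'$. Let $t=1-\sup w\in[0,1]$. By \eqref{TAlow},
\[
\frac{T_A(x_k+\cdot)-\theta}{m'\sigma_k}\ge\frac1{m'}-\frac1\rho+\rho t-o(1)
\]
on compact sets. Since $m<m'<\rho$, there is $\nu>0$ such that, on each compact set and for large $k$,
\[
f(T_A(x_k+\cdot))\ge\hat f:=\min\{F_0,g(t+\nu)\}.
\]
So $D_Aw''\ge(\hat f+\rho)w-\rho$ on $\R$. The maximum principle gives $1-t\le\rho/(\hat f+\rho)$, that is, $\hat f\le g(t)$. As $g$ is strictly increasing on $[0,1)$, this requires $\hat f=F_0$. Therefore $w\le\rho/F_0<\delta_0$.

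{\it Step 3: conclusion.} By Step 2, along a subsequence, $Y_A/Y_B<\delta_0$ at a point where $Y_B=m'\sigma_k$. On the other hand, $Y_A=G_\rho*(\rho Y_B-f(T_A)Y_A)$ and $f(T_A)=0$ on $[0,\infty)$, so $Y_A/Y_B\to1$ as $x\to\infty$. Since $Y_B$ is nondecreasing, there are points $x_k$ with $Y_B(x_k)\ge m'\sigma_k$ and $Y_A(x_k)=\delta_0Y_B(x_k)$. This contradicts \eqref{notdelta}.
\end{proof}

\begin{lem}\label{edge}
Suppose that $F\ge F_*(\bar c)$ and $(\rho m-1)\sigma\le\delta(\bar c)$. Then there is no two-channel wave of level $1$ with constant $q$ and speed $c\in(0,\bar c]$.
\end{lem}

\begin{proof}
For such a wave, $T_B\equiv0$, $Y_B\equiv1$ and $T_A(0)\ge\theta$. Put $U=(U_1,U_2)=(T_A+Y_A-1,\,1-Y_A)$ and $R(U)=f(U_1+U_2)(1-U_2)$. Then
\[
\cD U+N(U)=0,\qquad N(U)=\big(-U_1+(\rho-1)U_2,\ -\rho U_2+R(U)\big).
\]
Inequalities between vectors are understood componentwise. Since $T_A=G_1*R(U)\not\equiv0$, we have $U_2=G_\rho*R(U)>0$. On $[0,\infty)$, the functions $T_A$ and $U_2$ are decaying exponentials, and $U_2$ decays faster because $\rho>1$. Hence $U'<0$ for large $x$.

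We claim that $U'<0$ on $\R$. For $x\le\lambda$, put $U^\lambda(x)=U(2\lambda-x)$ and $W^\lambda=U-U^\lambda$. If $U'<0$ on $(\lambda,\infty)$, then $\cD U^\lambda+N(U^\lambda)=2c(U^\lambda)'>0$ on $(-\infty,\lambda)$, and so
\begin{equation}\label{W}
(1-\cD)W^\lambda_1>(\rho-1)W^\lambda_2,\qquad(\rho-\cD)W^\lambda_2>R(U)-R(U^\lambda).
\end{equation}
Note that $R(U^\lambda)=0$ for $x\le\min\{\lambda,2\lambda\}$. For such $\lambda$, the maximum principle, applied first to $W_2^\lambda$ and then to $W_1^\lambda$, gives
\begin{equation}\label{tail}
x_0\le\min\{\lambda,2\lambda\},\quad W^\lambda(x_0)\ge0\quad\Longrightarrow\quad W^\lambda\ge0\ \text{ on }(-\infty,x_0].
\end{equation}
Let $\Sigma$ be the set of $\lambda$ such that $U'<0$ on $(\lambda,\infty)$ and $W^\lambda\ge0$ on $(-\infty,\lambda]$. It is closed, and it contains all large $\lambda$ by \eqref{tail} with $x_0=\lambda$. If $\lambda\in\Sigma$, then $R(U)-R(U^\lambda)\ge-FW_2^\lambda$, since $f$ is nondecreasing. By \eqref{W}, the strong maximum principle and Hopf's lemma, $W^\lambda>0$ on $(-\infty,\lambda)$ and $2U'(\lambda)=(W^\lambda)'(\lambda)<0$. Fix $x_0<\min\{\lambda,2\lambda\}$. For $\lambda'$ near $\lambda$, continuity in $C^1$ gives $U'<0$ on $(\lambda',\infty)$ and $W^{\lambda'}\ge0$ on $[x_0,\lambda']$. Then $\lambda'\in\Sigma$ by \eqref{tail}. So $\Sigma$ is also open, and the claim follows.

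Thus $U^-=U(-\infty)$ exists, $N(U^-)=0$ and $U_2^->0$. Write $f^-=f(T_A(-\infty))$ and $Y^-=Y_A(-\infty)$. Then $f^->0$ and $Y^-=\rho/(f^-+\rho)$.

Suppose that $f^-=F$. Then $Y^-<\delta(\bar c)$, so $Y_A$ takes the value $\delta(\bar c)$. By \eqref{kernel}, $T_A-1=(\rho-1)G_1*(1-Y_A)-Y_A$. By \eqref{fprop}, $f(T_A)=F$ wherever this quantity exceeds $\delta(\bar c)$. This contradicts Lemma \ref{gap} with $w=Y_A$.

Suppose that $f^-<F$. Then $f$ is smooth near $T_A(-\infty)$. Since $g'=(g+\rho)^2/\rho$, its derivative there is $f'=(f^-+\rho)^2/(\rho^2m\sigma)$. The matrix
\[
N'(U^-)=\begin{pmatrix}-1&\rho-1\\ f'Y^-&f'Y^--f^--\rho\end{pmatrix}
\]
has positive off-diagonal entries and determinant $(f^-+\rho)\big(1-\frac1{m\sigma}\big)<0$. So it has an eigenvalue $\mu>0$ with a positive left eigenvector $e$. The function $z=e\cdot(U^--U)$ is positive and increasing, and $\cD z=-(\mu+o(1))z<0$ near $-\infty$. Hence $z''<0$ near $-\infty$. But a concave function with positive derivative on a left half-line is unbounded below. This contradiction completes the proof.
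\end{proof}

\begin{proof}[Proof of Proposition \ref{core}]
Take $m$ as in \eqref{mm} and an admissible $P\ge P_0$. Then put
\[
\bar c=\frac{\sqrt{2\rho f_1D_1}}{m-1},\qquad F=\max\{F_0,F_*(\bar c)\},\qquad\sigma=\min\Big\{\frac1P,\frac{\delta(\bar c)}{\rho m-1}\Big\}.
\]
Note that $\bar c$ does not depend on $F$ or $\sigma$. If a wave of speed $c$ and level $m\sigma$ exists, then its $q$ is nonconstant by Lemma \ref{quench}, and $c\le\bar c$ by \eqref{env1}. Lemmas \ref{ignite} and \ref{edge} then exclude every wave of speed $c$ and level $1$.
\end{proof}

\section{Reduction to the two-channel system}

In this section we pass from fronts of \eqref{main} to two-channel waves by two successive limits. From now on, $m,P,\sigma,F$ are given by Proposition \ref{core} and $f$ by \eqref{fdef}. Let $f_n$ be the convolution of $f$ with a smooth probability density which is positive exactly on $(0,1/n)$. Then $f_n\in C^\infty(\R)$ satisfies {\bf (H)} with the same $\theta$, the same bound and the same Lipschitz bound as $f$, and $f_n\to f$ uniformly.

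A {\it layered medium} is a pair of matrix fields
\[
\bA_\kappa={\rm diag}\big(a_\kappa(y),\,b_\kappa(y)I\big),\qquad\kappa\in\{1,d\},
\]
where $a_\kappa,b_\kappa$ are measurable and lie between positive constants. It is {\it realized} by a uniformly bounded sequence of stream functions $\Psi_n$ with periods $\ell_n\to0$ if $\kappa I+\Psi_n\bS$ H-converges to $\bA_\kappa$ for $\kappa=1$ and for $\kappa=d$.

\begin{defin}
A {\it layered wave} of speed $c>0$ and level $\eta\in(0,1]$ consists of bounded continuous functions $T\ge0$ and $0\le Y\le1$ in $H^1_{\rm loc}(\overline\Omega)$ and a function $q:\R\to[0,1]$ with the following properties. With $R=f(T)Y$, the equations
\begin{equation}\label{lay1}
\dv(\bA_1\nabla T)+cT_x=-R,\qquad\dv(\bA_d\nabla Y)+cY_x=R
\end{equation}
hold weakly, with no flux through $\partial\Omega$, and
\begin{equation}\label{lay2}
cq'=\av R,\qquad\av{a_1T}'+c\av T=c(1-q),\qquad\av{a_dY}'+c\av Y=cq .
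\end{equation}
Moreover, $q(0)=\eta$ and $\max_{\overline\omega}T(0,\cdot)\ge\theta$. When $\eta=1$, we also require $T\le\theta$ for $x\ge0$.
\end{defin}

\begin{lem}\label{limit1}
Let a layered medium be realized by $\Psi_n$, and let $d_n\to d$. Suppose that, for infinitely many $n$, system \eqref{main} with data $(\Psi_n,f_n,d_n)$ has a pulsating front with $\ell=\ell_n$. Then there is $c>0$ such that the medium has layered waves of speed $c$ and of every level $\eta\in(0,1]$.
\end{lem}

\begin{proof}
Denote the fronts by $(c_n,T_n,Y_n)$. By Lemma \ref{apriori}, we may assume that $c_n\to c>0$. Then $\tau_n=\ell_n/c_n\to0$. For a function $W$ with the invariance \eqref{puls}, let $\widehat W(\xi)$ be the time average of the $\tau_n$-periodic function $t\mapsto\av W(t,\xi+c_nt)$. Put
\[
q_n(\xi)=\frac1{c_n}\int_{-\infty}^\xi\widehat{R_n},\qquad
j_n^T=e_x\cdot(I+\Psi_n\bS)\nabla T_n,\qquad j_n^Y=e_x\cdot(d_nI+\Psi_n\bS)\nabla Y_n,
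\]
where $R_n=f_n(T_n)Y_n$. By Lemma \ref{energy}, $q_n(+\infty)=1$, and in fact $q_n=1$ for large $\xi$. Averaging the equations and integrating from $-\infty$ gives
\begin{equation}\label{fluxn}
\widehat{j_n^T}+c_n\widehat{T_n}=c_n(1-q_n),\qquad\widehat{j_n^Y}+c_n\widehat{Y_n}=c_nq_n .
\end{equation}

Fix $\eta$. After a translation in time, $0$ is the smallest $\xi$ with $q_n(\xi)=\eta$. Then $\widehat{R_n}>0$ at points arbitrarily close to $0$, so $T_n\ge\theta$ somewhere on $\{x=c_nt,\ 0\le t\le\tau_n\}$. If $\eta=1$, then $R_n=0$ for $x\ge c_nt$, and so $T_n\le\theta$ there because $Y_n>0$.

By Lemma \ref{apriori}, along a subsequence, $T_n,Y_n,q_n$ converge locally uniformly, and $\nabla T_n,\nabla Y_n$ and the fluxes converge weakly in $L^2_{\rm loc}(\R\times\overline\Omega)$. Since $\tau_n\to0$, the limits have the form $T(x-ct,y)$, $Y(x-ct,y)$, $q(\xi)$. To identify the fluxes, take $\zeta\in C_c^\infty(\R)$ and put $u_n=\int\zeta(t)Y_n\,dt$. Then
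\[
\dv\big((dI+\Psi_n\bS)\nabla u_n\big)=\int(\zeta R_n-\zeta'Y_n)\,dt+(d-d_n)\Delta u_n,
\]
and the right side converges in $H^{-1}$ on bounded sets. By H-convergence, the flux of $Y_n$ tends weakly to $\bA_d\nabla Y$. In the same way, the flux of $T_n$ tends weakly to $\bA_1\nabla T$. Thus the weak form of \eqref{main} yields \eqref{lay1}. Computing the averages in \eqref{fluxn} over $0<t<\tau_n\lceil1/\tau_n\rceil$ and letting $n\to\infty$, we obtain \eqref{lay2}. The remaining conditions follow from locally uniform convergence.
\end{proof}

Put $k_1=1$ and $k_d=\rho$. A {\it two-channel family} is a family of cross-sections $\omega$ and layered media, depending on a parameter $\ep\to0$, with sets $A\subset\omega$ of positive measure and functions $\phi:\omega\to[0,1]$, such that the following hold for $\kappa\in\{1,d\}$.

\medskip
\noindent{\bf (C1)} The function $a_\kappa$ lies between positive constants independent of $\ep$, $a_\kappa=D_A$ on $A$, and $\av{|a_\kappa-D_\kappa|}\to0$.

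\medskip
\noindent{\bf (C2)} $\av\phi\to0$ and $\av\phi_A\to1$.

\medskip
\noindent{\bf (C3)} Uniformly over all weak solutions of $\dv_y(b_\kappa\nabla_yw)=h\in L^\infty(\omega)$ with no flux through $\partial\omega$,
\[
\big\|w-\av w+k_\kappa^{-1}\av h_A\,\phi\big\|_\infty\le o(1)\|h\|_\infty .
\]

\begin{lem}\label{limit2}
In a two-channel family, if $\ep$ is small, then no speed $c>0$ admits layered waves of all three levels $\sigma/2$, $m\sigma$ and $1$.
\end{lem}

\begin{proof}
Suppose that such speeds $c=c_\ep$ exist along a sequence $\ep\to0$. Constants $C$ below do not depend on $\ep$.

{\it Step 1: the speeds are bounded.} Take the wave of level $1$, and let $v=(T-\theta)_+$. If $v\equiv0$, then $q\equiv1$ and $\av{a_1T}'\le-c\av{a_1T}/\sup a_1$. Boundedness as $x\to-\infty$ then forces $T\equiv0$, which is excluded. So $v\not\equiv0$, and $v=0$ for $x\ge0$. Testing \eqref{lay1} with $e^{2x}v$ gives
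\[
c\int_\Omega e^{2x}v^2\le\int_\Omega e^{2x}\big(Rv-a_1v_x^2-2a_1vv_x\big)\le({\rm Lip}\,f+\sup a_1)\int_\Omega e^{2x}v^2 .
\]
Hence $c\le C$.

{\it Step 2: the waves are bounded.} Take any of the three waves, and let $(u,\kappa)$ be $(T,1)$ or $(Y,d)$. By \eqref{lay2}, $\av{a_1T}'+c\av{a_1T}/\sup a_1\le c$, so that $\av T\le C$. By Lemma \ref{grad}, $\|u_x\|_\infty\le C\|u\|_\infty^{1/2}$. Let a superscript $r\in(0,1]$ denote mollification in $x$ at scale $r$. For each $x$,
\begin{equation}\label{moll}
\dv_y(b_\kappa\nabla_yu^r)=h:=\mp R^r-a_\kappa u^r_{xx}-cu^r_x,\qquad\|h\|_\infty\le F+\frac Cr\|u_x\|_\infty,
\end{equation}
with the upper sign for $T$. Applying {\bf (C3)} with $r=1$, we find $\|T\|_\infty\le C+C\|T\|_\infty^{1/2}$. Thus $T$, $Y$, $T_x$ and $Y_x$ are bounded independently of $\ep$.

{\it Step 3: dependence on $y$.} Fix $r$. By \eqref{moll}, {\bf (C3)} and {\bf (C2)}, uniformly on $\Omega$,
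\begin{equation}\label{exch}
\av h_A=-k_\kappa\big(\av{u^r}_A-\av{u^r}\big)+o(1),\qquad u^r=(1-\phi)\av{u^r}+\phi\av{u^r}_A+o(1).
\end{equation}
Since $|u-u^r|\le Cr$ and $r$ is arbitrary,
\begin{equation}\label{shape}
u=(1-\phi)\av u+\phi\av u_A+o(1)\qquad\text{uniformly on }\Omega .
\end{equation}
Using {\bf (C2)} once more, we get, uniformly in $x$,
\begin{equation}\label{react}
\av R=f(\av T)\av Y+o(1),\qquad\av R_A=f(\av T_A)\av Y_A+o(1).
\end{equation}

{\it Step 4: the speeds stay away from zero.} By {\bf (C1)}, $\av{a_\kappa u}=D_\kappa\av u+o(1)$ uniformly. Whatever the value of $c>0$, the operators $\cJ_D$ have norm one on $L^\infty$. So \eqref{lay2} gives
\[
1-\av T=\cJ_{D_1}q+o(1),\qquad\av Y=\cJ_{D_d}q+o(1).
\]
For the wave of level $\sigma/2$, we have $\cJ_{D_1}q(0)\le\sigma/2\le\cJ_{D_1}q(+\infty)$. Choose a point where $\sigma/4\le\cJ_{D_1}q\le\sigma/2$. By \eqref{J}, at this point $\av T\ge\theta+\sigma/2-o(1)$ and $\av Y\ge\sigma/4-o(1)$. By Step 2 and \eqref{react}, $\av R\ge1/C$ on an interval of length $1/C$. Since $\int_\R\av R\le c$, the speeds have a positive lower bound.

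{\it Step 5: the limit.} Along a subsequence, $c_\ep\to c>0$. For each of the levels $m\sigma$ and $1$, we may assume that
\[
\big(\av T_A,\av Y_A,\av T,\av Y,q\big)\to(T_A,Y_A,T_B,Y_B,q)\qquad\text{locally uniformly.}
\]
Then \eqref{lay2} and \eqref{react} give \eqref{B}. Insert the definition of $h$ into the first identity in \eqref{exch}, use $a_\kappa=D_A$ on $A$, and let first $\ep\to0$ and then $r\to0$. This gives \eqref{A} in the sense of distributions, and hence classically. By \eqref{shape}, $\max\{T_A(0),T_B(0)\}\ge\theta$. For the level $1$, also $T_A\le\theta$ on $[0,\infty)$. We have found two-channel waves of levels $m\sigma$ and $1$ with the same speed, contrary to Proposition \ref{core}.
\end{proof}

\begin{prop}\label{reduction}
Suppose that every medium of a two-channel family is realized by a sequence $\Psi_n$. Then, for each small $\ep$ and all large $n$, system \eqref{main} with data $(\Psi_n,f_n,d')$ has no pulsating front with $\ell=\ell_n$ whenever $|d'-d|\le1/n$.
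\end{prop}

\begin{proof}
Fix $\ep$ so small that Lemma \ref{limit2} applies. If the conclusion failed, there would be fronts for infinitely many $n$ and some $d_n\to d$. Lemma \ref{limit1} would then contradict Lemma \ref{limit2}.
\end{proof}

\section{Nonexistence of traveling fronts in Case 1}

In this section we prove Theorem \ref{thm1}. Thus $d>1$, and we take $\rho=d$. The cross-section consists of two nearly circular parts of very different sizes, joined by a narrow opening. We define it by a conformal map, so that {\bf (C3)} can be checked directly.

\begin{lem}\label{dumbbell}
There are smooth, bounded, simply connected domains $\omega\subset\R^2$, each divided by an arc into two open parts $A$ and $B$, and functions $\phi:\omega\to[0,1]$, such that, as $\ep\to0$, $|A|/|\omega|\to0$, {\bf (C2)} holds, and
\[
\big\|w-\av w+\av h_A\,\phi\big\|_\infty\le o(1)\|h\|_\infty
\]
for all solutions of $\Delta w=h\in L^\infty(\omega)$ with the homogeneous Neumann condition.
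\end{lem}

\begin{proof}
Let $\mathbb H=\{z\in\mathbb C:{\rm Re}\,z>0\}$, $0<\ep<1$, $L=\exp(4\ep^{-4})$, and
\[
\Phi(z)=\frac{\ep}{1+z}+\frac{\ep^2L}{L+z}.
\]
For $z_1,z_2\in\overline{\mathbb H}$,
\[
\frac{\Phi(z_1)-\Phi(z_2)}{z_2-z_1}=\frac{\ep(\zeta_1\zeta_2+\ep L)}{(L+z_1)(L+z_2)},\qquad\zeta_i=\frac{L+z_i}{1+z_i}.
\]
The $\zeta_i$ have positive real parts, so the right side does not vanish. Also, ${\rm Re}\,\Phi>0$ on $\overline{\mathbb H}$, and $\Phi$ has a simple zero at $\infty$. Thus $\Phi$ is injective and conformal on $\overline{\mathbb H}\cup\{\infty\}$, and $\omega=\Phi(\mathbb H)$ is bounded by an analytic Jordan curve. Let $B$ and $A$ be the images of the parts $|z|<\sqrt L$ and $|z|>\sqrt L$ of $\mathbb H$, and put
\[
\phi(\Phi(z))=\min\{1,\ \log_+|z|/\log L\}.
\]

We have $-\Phi'=\ep(1+z)^{-2}+\ep^2L(L+z)^{-2}$. Hence, in $\mathbb H$,
\begin{equation}\label{jac}
|\Phi'|\le\frac{5\ep}{|1+z|^2}\ \text{ for }|z|<\sqrt L,\qquad|\Phi'|\le\frac{5\ep L}{|L+z|^2}\ \text{ for }|z|>\sqrt L .
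\end{equation}
The $L^2$ norms of the first term of $\Phi'$ on $|z|>\sqrt L$ and of the second on $|z|<\sqrt L$ are $O(L^{-1/2})$. As $\int_{\mathbb H}|1+z|^{-4}=\pi/4$, we get
\[
|B|=(1+o(1))\frac{\pi\ep^2}4,\qquad|A|=(1+o(1))\frac{\pi\ep^4}4,\qquad\frac{|A|\log L}\pi\to1 .
\]
By \eqref{jac}, $\int_B\phi+\int_A(1-\phi)\le C\ep^2/\log L=O(\ep^6)$. This proves {\bf (C2)}.

Let $\Delta w=h$ with the Neumann condition, so that $\int_\omega h=0$. By conformal invariance,
\[
w(\Phi(z))={\rm const}+\int_{\mathbb H}\Gamma(z,\zeta)\,h(\Phi(\zeta))\,|\Phi'(\zeta)|^2\,d\zeta,\qquad
\Gamma(z,\zeta)=\frac{\log|z-\zeta|+\log|z+\bar\zeta|}{2\pi},
\]
where $d\zeta$ is area measure. Indeed, the difference of the two sides is bounded, harmonic, and satisfies the Neumann condition. Next,
\[
\sup_{z\in\mathbb H}\int_{\mathbb H}\Big|\Gamma(z,\zeta)-\frac1\pi\log\max\{1,|z|\}\Big|\frac{d\zeta}{|1+\zeta|^4}<\infty .
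\]
This is clear for $|z|\le1$. For $|z|>1$, one has $\big|\log|1-\zeta/z|\big|\le\log(2+|\zeta|)$ outside the disc $|\zeta-z|<|z|/2$, and that disc contributes $O(|z|^{-2})$; the reflected term is treated in the same way.

We use this bound and \eqref{jac} on $|\zeta|<\sqrt L$, and the same bound dilated by $L$ on $|\zeta|>\sqrt L$. Since $\int_Bh=-\int_Ah$,
\begin{align*}
w(\Phi(z))&={\rm const}+\frac{|A|\av h_A}{\pi}\big(\log\max\{L,|z|\}-\log\max\{1,|z|\}\big)+O(\ep^2)\|h\|_\infty\\
&={\rm const}+\frac{|A|\log L}{\pi}\av h_A\,(1-\phi)+O(\ep^2)\|h\|_\infty .
\end{align*}
Subtracting the average over $\omega$ proves the estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
On the domains of Lemma \ref{dumbbell}, let $p=d$ in $A$ and $p=P$ in $B$, and put
\[
a_\kappa=\kappa+p/\kappa,\qquad b_\kappa=\kappa .
\]
Then $a_1=a_d=D_A$ in $A$, $a_\kappa=D_\kappa$ in $B$, and $b_\kappa=k_\kappa$. By Lemma \ref{dumbbell}, this is a two-channel family.

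Let $\psi_j(y)=\sqrt{p(y)}\,{\rm sgn}\sin(jy_1)$. By Lemma \ref{Hconv}, applied separately in $\R\times A$ and $\R\times B$, the fields $\kappa I+\psi_j\bS$ H-converge to ${\rm diag}(\kappa+p/\kappa,\kappa I)$. Each $\psi_j$ is an almost everywhere limit of functions in $C_c^\infty(\omega)$ with the same bound. By Lemma \ref{Hconv}(1) and a diagonal argument, the medium is realized by stream functions $\Psi_n\in C_c^\infty(\omega)$ which do not depend on $x$. We regard them as periodic with $\ell_n=1/n$.

The corresponding flows are shear flows, with $\alpha=\partial_{y_1}\Psi_n$ of mean zero. A traveling front would be a pulsating front with $\ell=\ell_n$. So the theorem follows from Proposition \ref{reduction}.
\end{proof}

\section{Nonexistence of pulsating fronts in Case 2}

In this section we prove Theorem \ref{thm2}. Now $d\ne1$ is arbitrary, and we take
\[
\rho=\frac12\Big(d+\frac1d\Big)>1 .
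\]
The two channels will be created by the flow alone. Let $\omega=\R/(2\ep^{-2}\mathbb Z)$, and divide it into
\[
A=\{|y|<2/\ep\},\qquad\text{two necks }\{2/\ep<|y|<2/\ep+\ep\},\qquad\text{and the remaining arc }B .
\]

\begin{lem}\label{laminate}
There is a layered medium, constant on each of these parts, such that for $\kappa\in\{1,d\}$
\[
a_\kappa=D_A\ \text{ in }A,\qquad a_\kappa=D_\kappa\ \text{ in }B,\qquad b_\kappa^{-1}\le C\ep^5\ \text{ in }A\cup B,
\]
with $C$ independent of $\ep$, and $(a_\kappa,b_\kappa)=(\kappa,2k_\kappa)$ in the necks. It is realized by stream functions which are odd in $y$.
\end{lem}

\begin{proof}
It suffices to work in the strip $0<y<\ep^{-2}$, with stream functions that vanish near its boundary, and then to extend them as odd periodic functions of $y$.

First, let $r(y)\ge0$ and $\psi(y)$ be step functions, and consider $\psi(y)+\sqrt{r(y)}\,{\rm sgn}\sin(jx)$ in place of $\Psi$. Apply Lemma \ref{Hconv}(2) in the variable $x$, in each band where $r$ and $\psi$ are constant. As $j\to\infty$, the fields $\kappa I+\Psi\bS$ H-converge to
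\begin{equation}\label{first}
\begin{pmatrix}\kappa&\psi\\-\psi&\kappa+r/\kappa\end{pmatrix}.
\end{equation}
In the necks, take $(r,\psi)=(1,0)$. This gives the required values, since $\kappa+1/\kappa=2k_\kappa$.

Next, let $\vartheta=\ep^5$. In $A$ and in $B$, let $(r,\psi)$ be periodic in $y$ and take the values $(r_0,\psi_0)$, $(r_0,-\psi_0)$, $(1/\vartheta,0)$ in the proportions $\vartheta/2$, $\vartheta/2$, $1-\vartheta$. As this period tends to $0$, Lemma \ref{Hconv}(2) in the variable $y$ shows that \eqref{first} H-converges to ${\rm diag}(a_\kappa,b_\kappa)$, where
\[
a_\kappa=\kappa+\frac{\vartheta\psi_0^2}{\kappa+r_0/\kappa},\qquad
\frac1{b_\kappa}=\frac{\vartheta}{\kappa+r_0/\kappa}+\frac{1-\vartheta}{\kappa+1/(\kappa\vartheta)}\le\Big(\frac1\kappa+\kappa\Big)\vartheta .
\]
In $A$, the choice $r_0=0$, $\vartheta\psi_0^2=d$ gives $a_1=a_d=1+d$. In $B$, the choice $r_0=1$, $\vartheta\psi_0^2=2P$ gives $a_1=1+P$ and $a_d=d+P/\rho$.

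For fixed $\ep$, all the functions used in place of $\Psi$ have a common bound. By cutting off and mollifying, each is an almost everywhere limit of stream functions with the same bound and the same period $2\pi/j$. Lemma \ref{Hconv}(1) and a diagonal argument give the required sequence.
\end{proof}

\begin{lem}\label{family2}
The media of Lemma \ref{laminate} form a two-channel family.
\end{lem}

\begin{proof}
Let $\phi$ be continuous, equal to $1$ in $A$ and to $0$ in $B$, and affine in the necks. Conditions {\bf (C1)} and {\bf (C2)} are clear.

Let $(b_\kappa w')'=h$ with $|h|\le1$. The continuous function $b_\kappa w'$ vanishes somewhere on the circle, so $|b_\kappa w'|\le2\ep^{-2}$. Hence $|w'|\le C\ep^3$ in $A\cup B$. So there are constants $w_A,w_B$ with $w=w_A+O(\ep)$ in $A$ and $w=w_B+O(\ep)$ in $B$. In the necks, $|w''|\le1$. Therefore
\[
w=w_B+(w_A-w_B)\phi+O(\ep)\quad\text{on }\omega,
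\]
and in each neck the derivative of $w$ in the direction from $A$ to $B$ is $(w_B-w_A+O(\ep))/\ep$. Integrating the equation over $A$, we obtain
\[
\frac4\ep\av h_A=\frac{4k_\kappa}\ep\big(w_B-w_A+O(\ep)\big).
\]
Thus $w_A-w_B=-k_\kappa^{-1}\av h_A+O(\ep)$. In particular this difference is bounded, so $\av w=w_B+O(\ep)$. This proves {\bf (C3)}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Lemmas \ref{laminate} and \ref{family2} and Proposition \ref{reduction}, there are $\ep$, a stream function odd in $y$, and a smooth rate satisfying {\bf (H)}, for which no pulsating front exists on $\R\times(\R/2\ep^{-2}\mathbb Z)$ when the Lewis number is near $\Le$. The change of variables $(t,x,y)\mapsto(\ep^4t,\ep^2x,\ep^2y)$ preserves the Lewis number and multiplies the rate by $\ep^{-4}$. It gives the theorem for $\omega=\R/2\mathbb Z$.

The stream function is now odd and $2$-periodic in $y$. So the flow is tangent to the lines $y=0$ and $y=1$ and has zero flux between them. A pulsating front in $\R\times(0,1)$ would extend, by even reflection, to a pulsating front on $\R\times(\R/2\mathbb Z)$. Hence the theorem also holds for $\omega=(0,1)$.
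\end{proof}

\end{document}
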